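# A Treewidth Trichotomy for Graph Searches and Their Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deciding whether a graph search can end in a given vertex, or produce a given tree, is NP-complete for most of the classical searches. We determine how such questions depend on treewidth, and find that the seven classical searches fall into three classes. For Generic Search, BFS, DFS, LDFS and MCS, every monadic second-order property of the search trees, the end vertex and the induced orientation is fixed-parameter tractable. For LBFS, every such property is decidable in polynomial time at fixed treewidth, but the end-vertex problem and both tree recognition problems are W[1]-hard when parameterized by pathwidth. For MNS, these three problems are NP-complete at constant pathwidth.

## 1 Introduction

**Motivation.** Algorithms based on graph searches rely on what a search can and cannot produce under different ways of breaking ties. Beisegel et al. [2] proposed the recognition of search trees as a way to uncover such structure. They also asked on which graph classes search trees help with optimization problems such as maximizing the number of leaves. Questions of this kind have mostly been studied for one search, one problem and one graph class at a time.

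Many graph problems are solved at once on graphs of bounded treewidth by Courcelle's theorem [13]. It does not apply directly here, because its logic cannot quantify over vertex orderings. Moreover, a search may cross a small separator many times, and it compares vertices that are far apart. For example, an LBFS started at the hub of a wheel alternates between two sides of the rim and ends opposite its second vertex. We therefore ask how much information a search can carry across a small separator.

**Related work.** The usual trees of BFS and DFS can be recognized in linear time [16, 19]. Beisegel et al. [2] distinguished first-in trees (𝓕-trees) from last-in trees (𝓛-trees). They recognized the 𝓛-trees of LDFS in polynomial time and proved NP-completeness for the 𝓕-trees of LBFS, MCS and MNS. Hardness was later shown for the 𝓕-trees of DFS, the 𝓛-trees of BFS [21] and the 𝓛-trees of Generic Search [4]. The end-vertex problem is NP-complete for all these searches except Generic Search [3, 8, 11]. Further variants prescribe a partial order [22] or allow any earlier neighbor as a parent [17].

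The closest results for treewidth concern particular problems. Beisegel, Köhler, Scheffler and Strehler [5] minimize the number of leaves of an 𝓕-tree of Generic Search in FPT time. Ordinary DFS trees are definable in monadic second-order logic through their ancestor property [23], and Chauhan, Datta and Praveen [9] use this logic to construct DFS trees in logarithmic space. We know of no earlier general result for the classical searches.

**Our contribution.** The *trace* of an ordering consists of its first and last vertex, its 𝓕-tree, its 𝓛-tree and the orientation it gives to the edges. The *trace problem* asks for a search ordering whose trace satisfies a given monadic second-order formula. It covers end vertices, all three kinds of search trees, and search trees with many or few leaves. Table 1 states our results.

| Search | Every trace problem, treewidth k | End-vertex, 𝓕-tree and 𝓛-tree problem |
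|---|---|---|
| GS, DFS, LDFS, MCS | f·n | FPT |
| BFS | f·n² | FPT |
| LBFS | f·n^(2^O(k)) | each W[1]-hard for pathwidth |
| MNS | | each NP-complete at constant pathwidth |

*Table 1: The trichotomy. The factor f depends only on k and the formula.*

The three classes are distinct unless FPT = W[1]. They do not follow the inclusions between the searches: MNS lies between MCS and Generic Search, and both of these are tractable.

Section 2 contains the definitions. Section 3 treats the five fixed-parameter tractable searches. Sections 4 and 5 give the algorithm and the lower bound for LBFS, and Section 6 gives the lower bound for MNS. We end with open problems.

## 2 Preliminaries

### 2.1 General Notation

Input graphs G = (V,E) are finite, simple and connected, with n vertices. We write N(v) and N[v] for the open and closed neighborhood, △ for symmetric difference, and u ≺ v if u precedes v in the ordering at hand.

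We use the standard notions of tree and path decompositions. The bag of a node t is β(t). In *MSO* we may quantify over vertices, edges and sets of either.

**Theorem 1** ([1, 6, 13]). *Let ψ(X) be an MSO formula with a free set variable. On labeled graphs of treewidth k, one can compute an optimal tree decomposition, decide whether some X satisfies ψ, and find the minimum and maximum of |X|, in time f(k,ψ)·n. For given X, the formula is evaluated by a computable finite automaton that reads the labeled bags of a rooted binary tree decomposition from the leaves upward.*

### 2.2 Graph Searches

We follow [10, 12]. The *label* of an unvisited vertex is the set of its visited neighbors. A search repeatedly visits a vertex that is not *beaten* by another unvisited vertex. A vertex with label U beats one with label W under the following condition.

| Search | Condition |
|---|---|
| Generic Search (GS) | W = ∅ and U ≠ ∅ |
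| Breadth First Search (BFS) | the first vertex of U ∪ W lies in U ∖ W |
| Depth First Search (DFS) | the last vertex of U ∪ W lies in U ∖ W |
| Lexicographic BFS (LBFS) | the first vertex of U △ W lies in U |
| Lexicographic DFS (LDFS) | the last vertex of U △ W lies in U |
| Maximum Cardinality Search (MCS) | U has more elements than W |
| Maximal Neighborhood Search (MNS) | W ⊊ U |

**Lemma 2** (Lucena [18]). *In an MCS ordering of a graph of treewidth at most k, every vertex has at most k earlier neighbors.*

### 2.3 The Trace Problem

The 𝓕-tree of a search ordering joins each vertex other than the start to its first neighbor. The 𝓛-tree joins it to its last earlier neighbor. The *tree recognition problems* ask whether a given unrooted spanning tree arises in this way. The *end-vertex problem* asks whether a given vertex can be visited last.

To allow precedence constraints, the input may contain a set Q of ordered pairs of distinct vertices. Let G+Q be the graph in which these pairs are added as edges.

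**Definition 3.** The *trace* of an ordering consists of its first vertex, its last vertex, its 𝓕-tree, its 𝓛-tree, and the relative order of the ends of each edge of G+Q.

> **Trace Problem** for a search and an MSO formula φ(X)
>
> *Instance:* G, Q and a fixed number of distinguished sets of vertices and edges.
>
> *Task:* Decide whether some search ordering and some set X satisfy φ, where φ may refer to the instance and to the trace. If so, find the minimum or maximum of |X|.

In Sections 3 and 4, k denotes the treewidth of G+Q. The problems named in the introduction have Q = ∅, except for the partial order problem, where Q is the cover relation.

In the hardness proofs for trees we may prescribe the start vertex. Reductions of this kind are studied more generally in [17].

**Lemma 4.** *For LBFS and MNS, tree recognition with a prescribed start vertex r reduces to tree recognition without one. The pathwidth grows by at most two.*

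*Proof.* Take two copies of the graph and the tree, and join the copies of r by a tree edge. A search enters the copy that does not contain its start through r. On that copy it induces a search from r with the required tree.

Conversely, let σ be a solution starting at r. Visit both copies of r, and then follow σ in each copy. The next vertex of each copy is unbeaten within that copy. For LBFS, the better of the two is unbeaten overall. For MNS both are, since their labels are nonempty and labels in different copies are disjoint. ∎

## 3 Fixed-Parameter Algorithms for Five Searches

**Theorem 5.** *The trace problem can be solved in time f(k,φ)·n for GS, DFS, LDFS and MCS, and in time f(k,φ)·n² for BFS.*

We show that each trace has a witness that crosses every separator of a tree decomposition only a bounded number of times. Such a witness can be guessed in MSO. This plan follows the dealternation method of Bojańczyk and Pilipczuk [7], who used it for elimination forests.

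Fix a rooted binary tree decomposition D of G+Q of width k. We may assume that its leaves are identified with the vertices of G and that v ∈ β(v). The *tour* of an ordering is the walk in D that visits the leaves in this order.

Consider an edge e of D. Let S be the intersection of the bags at its ends, and let A and B consist of the remaining vertices on its two sides. Then |S| ≤ k+1, and no edge of G+Q joins A to B. Given a search ordering, we *mark* its first and last vertex, the vertices of S, and the 𝓕- and 𝓛-parents of the vertices of S. Further marks will depend on the search.

**Lemma 6.** *Suppose that a second ordering differs from the given one only on pairs consisting of an unmarked vertex of A and an unmarked vertex of B. Then both have the same trace.*

*Proof.* No edge of G+Q is reversed. The orders on A ∪ S and B ∪ S are unchanged, so the vertices of A and B keep their parents. Each marked vertex keeps its order relative to every other vertex. This preserves the parents of S and the first and last vertex. ∎

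A *phase* is a maximal interval of unmarked vertices. It splits into *blocks* Y₁,…,Y_h, the maximal subintervals contained in A or in B. A *swap* exchanges Y_j and Y_{j+1} for some 2 ≤ j ≤ h−2.

**Lemma 7.** *A swap shortens the tour.*

*Proof.* Three steps of the tour are replaced. All three cross e, so their total length is the sum of the distances from their six ends to the midpoint of e. The three new steps have the same six ends, and two of them do not cross e. ∎

**Lemma 8.** *Let the ordering be a preorder of a rooted spanning tree T of G, and let the last descendant of every vertex of S be marked. In a phase with h ≥ 2 blocks, Y₂,…,Y_h begin with children of a single vertex s ∈ S. Every swap in this phase permutes complete subtrees below s and yields another preorder of T.*

*Proof.* The subtree of a vertex of S is an interval with marked ends. Hence all vertices of the phase have the same ancestors in S.

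Let y begin a block other than Y₁, and let x immediately precede y. The tree path from x to y climbs to the parent of y and then descends one edge. It contains a vertex of S. This vertex is an ancestor of x, hence of y, so it is the parent of y. Thus the parent is the deepest ancestor in S of the phase. The claim about swaps follows. ∎

**Lemma 9.** *There is a computable c = c(k) with the following property. For GS, DFS, LDFS and MCS, every trace of the search belongs to a search ordering whose tour uses each edge of D at most c times.*

*Proof.* Choose a search ordering with the given trace and a shortest tour, and fix e. For each search we mark boundedly many vertices. We then show that a phase with sufficiently many blocks admits a swap that yields a search ordering. By Lemmas 6 and 7 there is no such phase, so the number of crossings of e is bounded.

*GS.* Every swap is valid, since each vertex keeps its earlier neighbors.

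*MCS.* Mark all earlier neighbors of the vertices of S. By Lemma 2 there are at most k(k+1) of them. The labels of unvisited vertices of S are now constant during a phase.

Let m_j be the size of the label with which the first vertex of Y_j is visited. The first vertex of Y_{j+1} has no neighbor in Y_j. So every vertex of Y_j is visited with a label of size at least m_{j+1}. In particular, k ≥ m₁ ≥ … ≥ m_h ≥ 0. If h ≥ 2k+4, there is a j ≥ 2 with m_j = m_{j+1} = m_{j+2} =: m.

Swap Y_j and Y_{j+1}. Their vertices are still visited with labels of size at least m, and comparisons with their own side and with S do not change. While Y_{j+1} is visited, the labels on the other side are those found just before Y_j in the old ordering. While Y_j is visited, they are those found just before Y_{j+2}. All of these have size at most m, so the swap is valid.

*DFS.* The DFS orderings are exactly the preorders of rooted spanning trees T in which every edge of G joins a vertex to an ancestor [23]. Add the marks of Lemma 8. Then every swap is valid.

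*LDFS.* Use the same marks. In any preorder of T, just before v is visited, the label of each unvisited vertex is its set of neighbors among the proper ancestors of v.

Let s be as in Lemma 8, let P be the tree path from the root to s, and put Λ(x) = N(x) ∩ P. Order the subsets of P by the LDFS rule. The children of s are visited in nonincreasing order of Λ.

The *type* of x ∈ A ∪ B consists of its side, the set Λ(x) ∩ S, and the component of P−S containing the last vertex of Λ(x) ∖ S, if there is one. There are at most 2^{k+2}(k+3) types. Each component of P−S lies on one side. Therefore, for x ∈ A and y ∈ B, the two types determine how Λ(x) compares with Λ(y).

Let y_j be the first vertex of Y_j. If h is large, then y_j and y_l have the same type for some 2 ≤ j < l, and necessarily l ≥ j+2. Both compare with y_{j+1} in the same way, while Λ(y_j) ≥ Λ(y_{j+1}) ≥ Λ(y_l). So equality holds, and all children of s in Y_j ∪ Y_{j+1} have the value Λ(y_j).

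Swap these two blocks. We need only check that no w ∈ Y_j beats a vertex v ∈ Y_{j+1} when v is visited. If v is a child of s, then Λ(w) ≤ Λ(y_j) = Λ(v). Otherwise the last proper ancestor of v lies in Y_{j+1}, and it is adjacent to v but not to w. ∎

The lemma fails for BFS, already on a cycle. We apply the argument to a different ordering. Fix the start vertex r. For an ordering τ, let σ(τ) sort the vertices by distance from r and break ties by τ. Call τ *admissible* if it is a preorder of the 𝓕-tree of σ(τ).

**Lemma 10.** *The BFS orderings from r are exactly the orderings σ(τ) with τ admissible. Each of their traces is obtained from an admissible τ whose tour uses every edge of D at most c(k) times, for a computable c.*

*Proof.* A GS ordering is a BFS ordering exactly when the 𝓕-parents of its vertices appear in nondecreasing order. This holds for σ(τ) if τ is admissible. Conversely, given a BFS ordering σ, take the preorder τ of its 𝓕-tree with siblings ordered by σ. Induction over the layers gives σ(τ) = σ.

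Now choose an admissible τ with the given trace and a shortest tour. Use the basic marks of σ(τ) and the marks of Lemma 8 for τ. A swap in τ would give a preorder τ′ of the same tree. By Lemma 6, σ(τ′) and σ(τ) have the same trace, so τ′ is admissible. This contradicts Lemma 7. Hence every phase of τ has at most three blocks. ∎

*Proof of Theorem 5.* Suppose that a tour uses each edge at most c times. The leaves below a node t then form at most c+1 maximal intervals of the ordering. Label t with the relative order of the intervals of its children, and with the interval of t that contains each of them. Only boundedly many labels are needed.

To compare two leaves, follow their interval numbers up to their lowest common ancestor and read the answer there. This comparison is MSO-definable from the labels. So in the union of G+Q and D, which has treewidth O(k), a formula can guess labels and require that they define a linear order. Every ordering with at most c crossings per edge is obtained in this way.

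Given the order, the trace and the search rules are definable. For MCS we require at most k earlier neighbors per vertex, so we only have to count up to k+1. Lemma 9 and Theorem 1 give the linear bound.

For BFS, try each r and guess τ. Label the last distance layer, and label each edge of G+Q with the end that is closer to r, if any. These labels and τ define the last vertex of σ(τ). They also define its order on each edge of G+Q and on each neighborhood in G. Thus the trace and admissibility are definable, and Lemma 10 applies. ∎

## 4 A Polynomial Algorithm for Lexicographic Breadth First Search

**Theorem 11.** *The trace problem for LBFS can be solved in time f(k,φ)·n^(2^O(k)).*

We first express LBFS as a sorting condition on short lists. We then show that the two sides of a separator interact only along a few chains of vertices, which can be described by 2^O(k) integers.

Suppose that each element v of a finite set has a nonempty list λ(v) of distinct elements of that set. The lists are *regular* if a list that is a proper prefix of another always ends in its own element. If neither of λ(u) and λ(v) is a prefix of the other, the *split* of (u,v) is the pair (u′,v′) of their entries at the first position where they differ. An ordering is *sorted* if:

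- **(S1)** each list λ(v) is increasing, and its entries are ⪯ v;
- **(S2)** whenever u ≺ v and (u,v) has the split (u′,v′), we have u′ ≺ v′.

**Lemma 12.** *Let the lists be regular. Let C be an acyclic relation that contains the strict inequalities required by (S1) and is closed under taking splits. Then C extends to a sorted ordering. In particular, one can decide in polynomial time whether given pairs extend to a sorted ordering.*

*Proof.* We place the elements from left to right, respecting C. The placed entries of each list then form a prefix of it. Compare these prefixes lexicographically, regarding a sequence as smaller than its proper prefixes. Call an unplaced element *best* if its prefix is smallest among the unplaced elements.

Let v be best, and let (u,v) ∈ C with u unplaced. We claim that u is best. If there is no split, the lists are equal or the shorter one ends in an unplaced element. In both cases the placed prefixes agree. Otherwise the split (u′,v′) lies in C. If v′ were placed, u′ would have been placed earlier, and v would not be best. So v′ is unplaced, and the prefix of u equals or extends that of v. This proves the claim.

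As C is acyclic, some best element has no unplaced predecessor. Place it next. The final ordering satisfies (S1). If u ≺ v had a split with v′ ≺ u′, then v′ ≺ u by (S1), and u would not have been best when it was placed. So (S2) holds.

For the decision problem, add the pairs of (S1), close under splits and test for a cycle. ∎

Given an ordering of G, let λ(u) list the first k+2 vertices w ∈ N[u] with w ⪯ u, or all of them if there are fewer. These lists are regular and satisfy (S1).

If λ(u) has length k+2, the *partners* of u are the other vertices of G adjacent to its first k+1 entries. There are at most k partners, since K_{k+1,k+1} has treewidth k+1. For a partner v, let μ(u,v) be the first vertex of {u} ∪ (N(u) ∖ N(v)).

Distinct vertices with equal lists have lists of length k+2, so they are partners of each other. They are adjacent or have k+2 common neighbors, and in both cases they share a bag.

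**Lemma 13.** *An ordering is an LBFS ordering if and only if it is sorted and*

μ(u,v) ⪯ μ(v,u) *whenever u ≺ v and λ(u) = λ(v).* (1)

*Proof.* A pair u ≺ v violates the LBFS rule exactly when the first vertex w of N(u) △ N(v) precedes u and is adjacent to v.

If λ(u) = λ(v), this is equivalent to μ(v,u) ≺ μ(u,v). So assume that λ(u) ≠ λ(v). In case of a violation, the untruncated lists first differ where that of v has the entry w and that of u has a later entry. This position survives truncation, so (S2) fails. Conversely, a split with v′ ≺ u′ ⪯ u gives a violation with w = v′. ∎

Try all choices of the first vertex r and the last vertex z. The *record* of u consists of λ(u), the last earlier neighbor of u if it exists, and the vertices μ(u,v) for all partners v. All its entries lie in N[u]. Records are defined in the same way for an ordering of a subset containing u, with entries taken from that subset.

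A *state* of a node t assigns a record to each vertex of β(t). Let β⁺(t) consist of β(t), r, z and the entries of these records, so that |β⁺(t)| = O(k²). The state also contains:

- an ordering of β⁺(t) from r to z that gives the vertices of β(t) exactly these records and satisfies (1) on β(t);
- the intersection of X with the vertices and edges of the bag;
- a state of the automaton for φ.

There are f(k,φ)·n^O(k²) states. A *certificate* assigns a state to each node so that adjacent nodes agree on records and on X, and the automaton has an accepting run. The automaton reads the trace from the records and the bag orderings. A *partial certificate at t* is such an assignment on the subtree of t, without the acceptance condition.

A certificate is *realized* by an ordering of V that is sorted for its lists and extends all its bag orderings. Every neighbor of u shares a bag with u. Hence a realization gives each vertex exactly its prescribed record. By Lemma 13, the realizable certificates correspond to the solutions of the trace problem.

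Fix a node t and put S = β(t). Let A consist of the other vertices in bags below t, and let B = V ∖ (A ∪ S). The bag orderings in the subtree of t involve only A ∪ β⁺(t). The remaining ones involve only B ∪ β⁺(t).

For v ∉ S, the list λ(v) has an entry outside S, because it contains v or has more than |S| entries. Let p(v) be the first such entry, and let λ°(v) be the list cut after p(v). The vertex p(v) lies on the same side as v.

For a realized certificate, let M be the closure of β⁺(t) under p. The *skeleton* at t is the ordered set M together with the lists λ° of M ∖ S, up to isomorphisms that fix β⁺(t) pointwise. Each element of M ∖ S inherits its side from a vertex of β⁺(t).

**Lemma 14.** *For a given state of t, a family containing all possible skeletons can be listed in time n^(2^O(k)).*

*Proof.* Put q = |β⁺(t)|. Group the elements x of M ∖ S by the entries of λ°(x) in S and by the number of vertices of S that precede p(x). There are at most g = 2^{k+1}(k+2) groups. By (S2), the lists λ° are lexicographically nondecreasing along M ∖ S. So each group is an interval of M ∖ S, and p is nondecreasing on it.

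Call x *exceptional* if p(x) = x, if p(x) lies in another group, or if p(x) = p(x′) for some x′ ∈ M ∖ S other than x and p(x). The set M ∖ S is a union of at most q orbits of p, and p(x) ⪯ x. Each orbit therefore has at most one element of the first two kinds per group. The forest with parent function p has at most q leaves, so at most 2q of its vertices have a sibling. Hence at most q(g+2) elements are exceptional.

On the other elements, p is injective and preserves groups, so it is strictly increasing. There it is determined by its domain and its image, each of which omits at most q(g+2) elements of M ∖ S.

Number M in order. The skeleton is determined by |M|, the numbers of β⁺(t), the ends of the groups, the exceptional elements with their images, and the elements omitted from the image. These are O(qg) integers of size at most n. List all choices and discard those that do not describe a structure of the stated form. ∎

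A partial certificate α at t *fits* a skeleton Θ if the following hold.

1. The closure of β⁺(t) ∩ A under the function p of α, with its lists λ°, is isomorphic to the A-side of Θ by a map fixing β⁺(t). This map is unique, and we identify the two structures.
2. The set A ∪ Θ has a sorted ordering that extends the order of Θ and the bag orderings of α. Here the B-side of Θ carries the lists λ°, and A ∪ S carries the lists of α, each cut after its first entry in B, if any.

The lists in condition 2 are regular. Indeed, a proper prefix of another list cannot have length k+2 or end in B, so it ends in its own element. By Lemma 12, fitting can be tested in polynomial time.

**Lemma 15.** *Let σ realize a certificate with skeleton Θ at t. The part of the certificate in the subtree of t fits Θ. If this part is replaced by any partial certificate α that has the same state at t and fits Θ, the result is realizable.*

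*Proof.* For the first claim, restrict σ to A ∪ M. Cutting lists creates no new splits.

For the second, let M′ be M with its A-side renamed by the isomorphism in condition 1. Let σ₁ be the ordering of A ∪ M′ from condition 2. Let σ₂ be the ordering of B ∪ M′ obtained from σ by restriction and renaming. They agree on their intersection M′, so their union C is acyclic. It contains all bag orderings of the new certificate and all pairs required by (S1).

By Lemma 12, it remains to show that C is closed under splits of the new lists. Each pair in C falls under one of three cases.

- *Both vertices lie in B ∪ S.* Their lists are unchanged and have entries in B ∪ β⁺(t). Since σ is sorted, the split lies in σ₂.
- *One lies in A and the other in A ∪ M′.* The common prefix of their lists has no entry in B. So the split is also a split of the cut lists, and it lies in σ₁.
- *One lies in A ∩ M′ and the other in B ∖ M′.* The common prefix lies in S, so the split is determined by the lists λ°. These are preserved by the renaming. Since σ is sorted, the split lies in σ₂. ∎

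*Proof of Theorem 11.* Process D from the leaves upward. At t, combine each state with all compatible partial certificates stored at the children. For each state and each skeleton listed by Lemma 14, store one fitting combination, if there is any, with the best value of |X|.

Consider an optimal realizable certificate. Going upward, we can replace each of its parts by a stored one. Indeed, once the parts at the children of t are stored ones, the part at t is among the combinations examined. It fits the skeleton of a current realization. By Lemma 15, the entry stored for this state and skeleton can take its place without worsening |X|.

At the root we have B = ∅, so every stored certificate with an accepting state is realizable. The best of them is the answer. Lemma 14 gives the running time. ∎

## 5 W[1]-Hardness for Lexicographic Breadth First Search

The integers in a skeleton reflect a real ability of LBFS: it can compare differences of numbers encoded by its earlier choices.

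**Theorem 16.** *The end-vertex problem and the 𝓕-tree and 𝓛-tree recognition problems of LBFS are W[1]-hard when parameterized by pathwidth.*

We reduce from Multicolored Clique, which is W[1]-hard in the number κ of color classes [14]. Number each class 0,…,ν−1, where ν ≥ 2, and put N = 2ν². Take variables t₀ and t_i, t_{i′} for 1 ≤ i ≤ κ, with values in {1,…,N}. Require that

- t_i − t₀ ∈ {0,…,ν−1};
- t₀ − t_{i′} = ν(t_i − t₀);
- t_j − t_{i′} ∈ {νa+b : vertex a of class i is adjacent to vertex b of class j}, for i < j.

In a solution, the values t_i − t₀ select a clique. Conversely, every multicolored clique gives a solution with t₀ = ν².

Each requirement is a conjunction of at most two inequalities δ′ ≥ g(δ), where δ and δ′ are differences of two variables and g is nondecreasing. For δ ∈ Z, take δ′ = δ and g(v) = min({d ∈ Z : d ≥ v} ∪ {N}). For δ′ = νδ, take δ′ ≥ νδ and −δ′ ≥ ν(−δ). We may truncate the values of g to [−N,N]. Each inequality is then equivalent to the clauses

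(−δ ≥ 1−v) ∨ (δ′ ≥ g(v)), for −N < v < N.

The left literals of an inequality form one *family*, and its right literals form another. The literals of a family have the form t_i − t_l ≥ c, where i and l are fixed and c ∈ [−N,N] is monotone in v. Number the families 1,…,m, so that m = O(κ²). From now on, i and l range over the indices of all 2κ+1 variables.

We construct a graph G by its distance layers from a vertex r.

*Layer 1* consists of x_∗, x₀, x_∞ and the vertices x_{i,j} for 2 ≤ j ≤ N.

*Layer 2* contains, for each i, a path p_{i,1},…,p_{i,6N(m+1)}. Let Σ be the set of all path vertices. Each of them is adjacent to x₀. The layer also contains:

- y_∗, adjacent to x_∗, x₀ and all p_{i,1} and p_{i,2};
- y_{i,j} for 2 ≤ j ≤ N, adjacent to x_{i,j}, p_{i,2j−1} and p_{i,2j};
- y′_{i,j} for 2 ≤ j ≤ N, adjacent to x_{i,j}, x_∞ and y_{i,j};
- y_∞, adjacent to x_∞.

A literal t_i − t_l ≥ c of family e has the *reference* p_{l,6Ne} and the *probe* p_{i,6Ne+2c−1}. Let R consist of the m references, y_∗ and y_∞. By parity, no probe lies in R.

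*Layer 3* contains w_∗, adjacent to all of layer 2, and w_∞, adjacent to y_∞. It contains a vertex o adjacent to R. For each occurrence of a literal it contains a vertex adjacent to R, except that the reference of the literal is replaced by its probe.

*Layer 4* contains z, adjacent to o, and one vertex per clause, adjacent to its two literal vertices. Every vertex of this layer is also adjacent to w_∗ and w_∞.

In an LBFS from r, the set Σ is an interval, because it consists of the vertices whose neighborhood in layer 1 is {x₀}. The vertex y_∗ precedes Σ. The ordering *encodes* the assignment in which t_i is the largest j such that y_{i,j} precedes Σ, or 1 if there is no such j.

**Lemma 17.** *In an LBFS from r, a clause vertex precedes z if and only if the encoded assignment satisfies the clause.*

*Proof.* Call a vertex of Σ a *source* if it has a neighbor in layer 2 that precedes Σ. The sources beat the other vertices of Σ. By induction, Σ is visited in order of distance from the sources in G[Σ]. For h ≥ 2N, this distance is h − 2t_i at p_{i,h}.

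The distances of a probe and its reference have different parity. So the probe comes first exactly when 2c−1−2t_i < −2t_l, that is, when the literal is true. The neighborhoods in layer 2 of a literal vertex and of o differ only in these two vertices. Hence the literal vertex precedes o exactly when the literal is true. Finally, a clause vertex precedes z exactly when one of its literal vertices precedes o. ∎

**Lemma 18.** *Every assignment is encoded by an LBFS from r with the following parents.*

| Vertex | 𝓕-parent | 𝓛-parent |
|---|---|---|
| layer 1 | r | r |
| y_∗ | x_∗ | x₀ |
| y_∞ | x_∞ | x_∞ |
| y′_{i,j} | x_{i,j} | x_∞ |
| y_{i,j} | x_{i,j} | y′_{i,j} |
| p_{i,h} | x₀ | p_{i,h−1}, or y_∗ if h = 1 |
| w_∞ | y_∞ | y_∞ |
| rest of layer 3 | y_∗ | y_∞ |
| layer 4 | w_∗ | w_∞ |

*Proof.* Begin layer 1 with x_∗. Then take the x_{i,j} with j ≤ t_i in order of increasing j, then x₀, then the remaining x_{i,j}, and finally x_∞.

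Layer 2 now begins with y_∗ and ends with y_∞. Each y′_{i,j} immediately precedes y_{i,j}, and both precede Σ exactly when j ≤ t_i. The sources on a path are visited in the order of their neighbors y_∗, y_{i,2}, y_{i,3},…. If ties are broken toward smaller indices, each path is therefore visited in its natural order. Layer 3 begins with w_∗ and ends with w_∞, by inclusion of neighborhoods. The table follows. ∎

**Lemma 19.** *The pathwidth of G is O(κ³).*

*Proof.* Delete r, x_∗, x₀, x_∞, y_∗, y_∞, w_∗, w_∞, o, z and all p_{i,h} with h divisible by 3N. These are O(κ³) vertices, and they include all references. On each path, they separate the first 2N vertices from all probes, and the probes of different families from each other.

What remains consists of subpaths, initial segments with their attached vertices x_{i,j}, y_{i,j} and y′_{i,j}, and one piece per inequality. Such a piece is contained in two path segments joined by disjoint paths literal–clause–literal. The points of attachment move monotonically along both segments. Sweeping along the segments gives constant pathwidth in every case. ∎

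*Proof of Theorem 16.* For the end-vertex problem, attach a path with five edges to r. If a search starts outside this path, the far end of the path is more distant from the start than z, so z is not last. If it starts on the path, it induces an LBFS of G from r. Thus, by Lemma 17, z can be last only if the clauses are satisfiable. Conversely, start at the far end and continue with the ordering of Lemma 18 for a satisfying assignment. Then z is last.

For the tree problems, prescribe the start r. For each clause vertex b, add a vertex adjacent to b and z. Give it the 𝓕-parent b and the 𝓛-parent z, and take all other parents from Lemma 18. The new vertex lies in layer 5, so each of its two prescribed parents is correct exactly when b ≺ z. By Lemmas 17 and 18, each of the two trees can be produced exactly when the clauses are satisfiable. Lemma 4 removes the prescribed start.

All three graphs have pathwidth O(κ³) by Lemma 19. ∎

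## 6 NP-Completeness for Maximal Neighborhood Search

**Theorem 20.** *There is a constant c such that the end-vertex problem and the 𝓕-tree and 𝓛-tree recognition problems of MNS are NP-complete on graphs of pathwidth at most c.*

Membership in NP is clear. For hardness we use the fact that incomparable labels act as independent locks. Overlapping locks are known to let concurrent threads synchronize [15], and we exploit the same effect.

We reduce from Shortest Common Supersequence: given nonempty binary words and K ≥ 1, is there a word of length K that contains each of them as a subsequence? This problem is NP-complete [20]. We may assume that K is at most the total length of the words.

We first construct a graph H with precedence constraints Q. Start with a clique s₀, s₁, s₂, s₃. For a ∈ {0,1,2} and 0 ≤ i ≤ K, add adjacent vertices u^a_i and y^a_i. Join u^a_i to s₃ and y^a_i to s_a. In each input word, insert the letter 2 between any two consecutive letters. For each occurrence of a letter a, add a *letter vertex* adjacent only to s_a.

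Define the following *stages*, where 1 ≤ i ≤ K:

- Z₀ = {u⁰₀, u¹₀, u²₀};
- Z_{2i−1} = {y⁰_{i−1}, u⁰_i, y¹_{i−1}, u¹_i};
- Z_{2i} = {y²_{i−1}, u²_i};
- Z_{2K+1} = {y⁰_K, y¹_K, y²_K}.

The set Q contains the constraints below. For each chain we include only the pairs between consecutive members.

1. s₀ ≺ s₁ ≺ s₂ ≺ s₃ ≺ Z₀ ≺ Z₁ ≺ … ≺ Z_{2K+1}.
2. u⁰_i ≺ y¹_{i−1} and u¹_i ≺ y⁰_{i−1} for 1 ≤ i ≤ K.
3. The letter vertices of each word appear in order, after Z₀ and before Z_{2K+1}.
4. The vertex ω = y²_K follows y⁰_K and y¹_K.

An MNS ordering of H that satisfies Q is *feasible*. Every feasible ordering starts with s₀ and ends with ω. All feasible orderings have the same 𝓛-tree T₀. It consists of the path s₀s₁s₂s₃, the paths s₃u^a_i y^a_i and the edges at the letter vertices.

**Lemma 21.** *The graph H+Q has bounded pathwidth. A feasible ordering exists if and only if the words have a common supersequence of length K.*

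*Proof.* Delete the clique, Z₀ and Z_{2K+1}. The letter vertices then form paths, and every other edge joins stages whose indices differ by at most two. This bounds the pathwidth.

Consider a feasible ordering and a letter vertex x of letter a. Let u^a_{i−1} be the last vertex u^a_j before x. Then y^a_{i−1} also precedes x, since otherwise it would beat x. Hence i ≤ K and

y^a_{i−1} ≺ x ≺ u^a_i.

We say that x lies in *round* i. The letters 0 and 1 cannot share a round, since constraint 2 would give the cycle y⁰_{i−1} ≺ u⁰_i ≺ y¹_{i−1} ≺ u¹_i ≺ y⁰_{i−1}.

Suppose that consecutive binary letters of a word lie in rounds i and i′, and that the letter 2 between them lies in round j. The order of the stages gives 2i−1 ≤ 2j ≤ 2i′−1, so i < i′. Thus the rounds spell a common supersequence, with unused rounds filled arbitrarily.

Conversely, embed the words in a supersequence of length K. Visit the clique and Z₀. For i = 1,…,K, let a be the letter at position i, and visit in this order:

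- u^{1−a}_i and y^a_{i−1};
- the letter vertices embedded at position i;
- u^a_i, y^{1−a}_{i−1} and y²_{i−1};
- the letters 2 that directly follow those letter vertices;
- u²_i.

Finish with Z_{2K+1}, ending in ω. This satisfies Q. No vertex y^a_i is beaten, because it is the only unvisited neighbor of u^a_i. No vertex u^a_i is beaten, because all unvisited neighbors of s₃ have the label {s₃}. When a letter vertex of letter a is visited, all unvisited neighbors of s_a have the label {s_a}. ∎

We next enforce Q by a search tree.

**Lemma 22.** *Both tree recognition problems of MNS are NP-hard on graphs of bounded pathwidth.*

*Proof.* Add vertices r and q adjacent to all of H, and a start vertex a adjacent to r and q. For each (u,v) ∈ Q ∪ {(ω,q)}, add a vertex t_{uv} adjacent to u and v. The pathwidth remains bounded. Prescribe the following parents.

| Vertex | 𝓕-parent | 𝓛-parent |
|---|---|---|
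| r | a | a |
| q | a | ω |
| s₀ | r | r |
| rest of H | r | as in T₀ |
| t_{uv} | u | v |

Given a feasible ordering, visit a, r, this ordering and q, and then finish the search. This produces both trees.

Conversely, either tree forces q to follow all of H. For the 𝓕-tree, the parents of the t_{uv} enforce Q and ω ≺ q. In the 𝓛-tree, s₀ is an ancestor of q. If a vertex of H followed q, the first such vertex would have its prescribed parent before its neighbor q, which is impossible.

As long as q is unvisited, it beats every t_{uv}. So the search begins with a, r, an MNS ordering of H, and q. In either tree, the parent of t_{uv} now implies u ≺ v. The ordering of H is therefore feasible. Lemmas 21 and 4 complete the proof. ∎

For the end-vertex problem, we first enforce Q by vertices that must remain unvisited. Take a path decomposition of H+Q of bounded width that introduces the vertices v₁,…,v_n one at a time. Let χ be a proper coloring of H+Q with a bounded number ℓ of colors, found greedily.

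The graph J consists of H, a clique Γ = {a, b, r, g₀, h₁,…,h_ℓ} in which r is adjacent to all of H, and the following further vertices, where 1 ≤ i ≤ n:

- g_i, adjacent to g_{i−1};
- w_i, adjacent to v_i, h_{χ(v_i)} and g_i;
- f_i, adjacent to v_i, h_{χ(v_i)} and every v with (v_i,v) ∈ Q;
- q, adjacent to b, h₁,…,h_ℓ and g₀,…,g_{n−1};
- q′, adjacent to b and w₁,…,w_n.

Put F = {q, q′, f₁,…,f_n}. A *good prefix* is an initial part of an MNS ordering of J that starts with a, avoids F and ends with g_n.

**Lemma 23.** *The graph J has bounded pathwidth. If it has a good prefix, then H has a feasible ordering. If H has a feasible ordering, then some good prefix contains all of J−F.*

*Proof.* Add w_i and f_i to the bags containing v_i, and add Γ, q and q′ to all bags. Add g_{i−1} and g_i to each bag for which v_i is the most recently introduced vertex. This gives a path decomposition of J of bounded width.

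A good prefix begins with Γ, since N[a] = Γ. Afterwards the following hold.

- The vertex w_i is beaten by q until v_i is visited.
- For i ≥ 1, the vertex g_i is beaten by q until w_i is visited.
- For i ≥ 1, the vertex g_i is beaten by q′ until one of its neighbors on the path g₀…g_n is visited.

So g₁,…,g_n are visited in order, and v_i ≺ w_i ≺ g_i for all i. When w_i is visited, its label is {v_i, h_{χ(v_i)}}. As f_i does not beat it, no v with (v_i,v) ∈ Q has been visited. Thus Q holds. The label of an unvisited vertex of H is always its label in H together with r. Hence the induced ordering of H is feasible.

Conversely, visit Γ, starting with a. Follow a feasible ordering, inserting w_i directly after v_i, and then visit g₁,…,g_n. No v_i is beaten, since the unvisited neighbors of r lie in H. When w_i is visited, the only other unvisited vertex adjacent to both v_i and h_{χ(v_i)} is f_i, because χ is proper. It has the same label as w_i. Finally, g_i is the only unvisited vertex adjacent to both g_{i−1} and w_i. ∎

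Take two copies J¹ and J² of J, and join a¹ to a². Write gⁱ for the copy of g_n in Jⁱ. Add:

- adjacent vertices eⁱ and cⁱ, both adjacent to gⁱ, for i = 1,2;
- adjacent vertices d and d′, both adjacent to e¹ and e²;
- a vertex z with N(z) = F¹ ∪ F² ∪ {c¹, c², e¹, e², d′}.

The resulting graph has bounded pathwidth.

**Lemma 24.** *The vertex z is an MNS end vertex if and only if H has a feasible ordering.*

*Proof.* Suppose that H has a feasible ordering. Visit a¹ and a², and then the rest of the good prefix from Lemma 23, first in J¹ and then in J². Continue with e¹, e² and d, none of which is beaten. Every unvisited vertex other than z now has a visited neighbor outside N(z). So z never beats any of them, and it can be visited last.

Conversely, let z be last. If a vertex is visited with a label contained in N(z), it must be adjacent to all visited vertices of N(z), since otherwise z beats it. In particular, d precedes F¹ ∪ F² ∪ {c¹,c²}. Let U be the vertex set of (J¹−F¹) ∪ (J²−F²), and let x be its first vertex. By the same observation, x ≺ d′.

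We also have x ≺ d. Otherwise, the first vertex y outside {d,d′,e¹,e²} satisfies d ≺ y ⪯ x ≺ d′. When y is visited, d′ is adjacent to every visited vertex and y is not adjacent to d. So d′ beats y, a contradiction.

Let d* be the earlier of d and d′. The vertices visited before d* form a connected subset of U ∪ {e¹,e²} that contains x and at least one eⁱ. Whenever this set contains eⁱ, it also contains gⁱ. If it contained only one eⁱ, then cⁱ would beat d*. Hence it contains both g¹ and g².

In the graph induced by U ∪ {e¹,e²}, the edge a¹a² is a bridge. On the side i that does not contain the start vertex, the search enters through aⁱ and reaches gⁱ before eⁱ. Up to this point it induces a good prefix of Jⁱ. By Lemma 23, H has a feasible ordering. ∎

Theorem 20 follows from Lemmas 21, 22 and 24.

## 7 Conclusion

The seven classical searches differ in what they can transmit across a small separator. For five of them, the trace depends on a bounded amount of information. For LBFS, boundedly many integers suffice. MNS can synchronize arbitrarily many strings through a separator of constant size.

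Several questions remain. Can the exponent in Theorem 11 be made polynomial in k? Can the quadratic bound for BFS be improved when the start vertex is free? What is the smallest treewidth at which the MNS problems become hard? It would also be interesting to obtain a classification for clique-width, where the two sides of a cut can affect each other's labels directly.
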